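# Necessary and sufficient conditions for isotropization in scalar-tensor cosmologies

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when homogeneous cosmologies with a barotropic fluid isotropize in scalar-tensor gravity with a general coupling $\omega(\phi)$. In Bianchi type I we find an explicit condition that is necessary and sufficient for all solutions to isotropize. In types II–VIII other than VII$_0$, with $\omega$ bounded above, we prove that either every expanding solution isotropizes or none does. One integral, evaluated on any single flat Friedmann-Robertson-Walker solution of the theory, decides between these cases and gives the decay rate of every solution up to constant factors. The same law holds in type I with trace-free anisotropic matter. When $\omega$ has a limit we obtain the critical coupling for each of types I–VIII. For a minimally coupled scalar field our results give the cosmic no-hair theorem for every potential bounded below by the critical exponential.

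## 1. Introduction

In scalar-tensor theories the strength of gravity is set by a field $\phi$ that evolves with the universe [1]. This field changes the rate at which matter dilutes, and so affects whether matter can overtake shear and spatial curvature. We study this question for the action

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\left[\phi R-\frac{\omega(\phi)}{\phi}(\nabla\phi)^2+16\pi\mathcal L_{\rm matter}\right],\qquad 3+2\omega>0, \tag{1}
$$

with a fluid obeying $p=(\gamma-1)\rho$, $0\le\gamma<2$.

Mimoso and Wands [2], extending [3], constructed Bianchi type I solutions from a generating function, which fixes a theory and a solution together. They showed that type I models approaching general relativity isotropize, and found the critical Brans-Dicke parameter for this type. Curved models have been studied mainly for constant $\omega$ [4,5]. Others have derived necessary conditions in related theories by assuming that an equilibrium is approached [6].

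The case $\gamma=0$ is equivalent to a scalar field with a potential $V$, for which more is known. Wald's theorem [7] has been extended to exponential potentials [8,9,10], to potentials with a positive lower bound [11], and to those with $V'/V\to0$ [12] (see also [13]). Rendall [12] singled out asymptotically exponential potentials as a case where isotropization was expected but unproved. We know of no necessary and sufficient condition for a general coupling or potential.

Sections 2 and 3 set up the equations, and Sect. 4 settles type I for arbitrary coupling. Section 5 contains our main result. For $\omega$ bounded above, the curved models other than type VII$_0$ isotropize if and only if

$$
\frac{d\ln I}{d\ln a_0}\to0,\qquad I=1+\int\frac{da_0}{a_0^3H_0^2},
$$

where $a_0$ and $H_0$ are the Einstein frame scale factor and Hubble rate of any one flat Friedmann-Robertson-Walker (FRW) solution. Section 6 applies the results to particular theories.

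## 2. Conformal frames

We work with the Einstein metric $G\phi\,g_{ab}$, absorb a factor $8\pi G/3$ into all densities, and define $\psi$ by

$$
d\psi=\pm\sqrt{\frac{3+2\omega}{12}}\;\frac{d\phi}{\phi}.
$$

A *theory* is a positive $C^2$ function $\phi(\psi)$ on the whole real line. Its stationary points are the general relativistic points $\omega=\infty$ [14]. If $a^3$ is the volume factor, the fluid density is [2]

$$
\rho=W(\psi)\,a^{-3\gamma},\qquad W=M(G\phi)^{(3\gamma-4)/2},
$$

with $M>0$ constant. We set

$$
k=\tfrac32(2-\gamma),\qquad b=-\frac1{2k}\frac{d\ln W}{d\psi},\qquad\text{so that}\quad b^2=\frac{(4-3\gamma)^2}{3(2-\gamma)^2(3+2\omega)}. \tag{2}
$$

If $\gamma\ne4/3$ and $\omega$ is finite at each $\psi$, we orient $\psi$ so that $b>0$ and call the theory *monotone*. Statements about limits or bounds of $\omega$ in a monotone theory refer to $\psi\to+\infty$. Thus "$\omega$ is bounded above" means $\liminf_{\psi\to\infty}b>0$.

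Below, $c$ and $C$ are positive constants that may depend on the solution and change from line to line. We write $X\asymp Y$ if $c\le X/Y\le C$ at late times, and $(X)_+=\max(X,0)$. Differential inequalities for Lipschitz functions hold almost everywhere.

## 3. Homogeneous spacetimes

Consider an initially expanding model of Bianchi type I–VIII, with the fluid at rest on the homogeneous slices. These slices have ${}^{(3)}R\le0$ [7]. We may add separately conserved trace-free matter of density $\rho_r\ge0$, such as a magnetic field or massless collisionless particles. It does not couple to $\psi$, and its stress may be anisotropic.

With $H=\dot a/a$ and $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$, the field equations give

$$
H^2=\dot\psi^2+\rho+S,\qquad S=\tfrac13\sigma^2+P,\qquad P=-\tfrac16{}^{(3)}R+\rho_r, \tag{3}
$$

$$
-\dot H=3\dot\psi^2+\tfrac32\gamma\rho+\sigma^2-\tfrac16{}^{(3)}R+2\rho_r,\qquad \ddot\psi+3H\dot\psi=kb\rho. \tag{4}
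$$

So $H$ stays positive and decreases, and it bounds $\dot\psi$ and $\sigma$. The solution therefore exists for all future time. (When $\rho_r\neq0$ we assume this.) If $a$ were bounded, $|\dot\psi|\le H$ would make $\psi$ bounded and hence $H\ge c$, a contradiction. Thus $\tau=\ln a\to\infty$. Primes denote $d/d\tau$.

Differentiating Eq. (3) gives

$$
S'=-\left(2\sigma^2-\tfrac13{}^{(3)}R+4\rho_r\right). \tag{5}
$$

As in Wald's argument, $Sa^n$ is then non-increasing, where the *index* $n$ is

- $n=6$ in type I with $\rho_r=0$;
- $n=4$ in type I with $\rho_r>0$;
- $n=2$ in types II–VIII.

We put $m=n-3\gamma$. Solutions with $S=0$ are called *flat*. For the others $S>0$ at all times.

Introduce

$$
s=\frac S{H^2},\qquad r=\frac s{1-s},\qquad E=a^{3\gamma}(\dot\psi^2+\rho),\qquad u=\frac{\dot\psi}{\sqrt{\dot\psi^2+\rho}}.
$$

Here $E$ is the analogue of the energy dissipated in the attractor mechanism of [14]. Equations (3) and (4) give

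$$
\psi'=u\sqrt{1-s},\qquad W=(1-u^2)E,\qquad(\ln E)'=-2ku^2, \tag{6}
$$

$$
u'=k(1-u^2)\left(b\sqrt{1-s}-u\right),\qquad r=\frac{Sa^n\,e^{-m\tau}}{E}. \tag{7}
$$

A solution *isotropizes* if $s\to0$, so that everything except the fluid and the scalar field becomes negligible in the constraint. In type I with $\rho_r=0$ this is the criterion of [2]. In general it includes approach to flatness, so a curvature-dominated open FRW model does not count.

For $m>0$ the critical value of $b$ will be $b_n=\sqrt{m/2k}$. By Eq. (2) it corresponds to $\omega=\omega_n$, where

$$
\omega_6=\frac{2(\gamma-5/3)}{(2-\gamma)^2},\qquad\omega_4=-\frac1{2-\gamma},\qquad\omega_2=\frac2{(2-\gamma)(2-3\gamma)}. \tag{8}
$$

All three numbers occur in the Brans-Dicke FRW phase plane [5].

We need one fact about monotone theories. By Eq. (7), $u$ can cross zero only upwards. If it never becomes positive, it decays exponentially and $\psi$ is bounded. Hence $\psi$ is either bounded or eventually increases to $+\infty$. If it is bounded, then $E\ge W\ge c$, so $s\to0$ whenever $m>0$. But bounded $\psi$ and $s\to0$ force $\liminf\psi'>0$ by Eqs. (6) and (7), which is impossible. Therefore

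$$
\textit{in a monotone theory, if }m>0\textit{ or }s\to0,\textit{ then }u>0\textit{ eventually and }\psi\to\infty. \tag{9}
$$

This includes the flat solutions.

## 4. Barotropic matter in Bianchi type I

Here $S=S_0a^{-6}$. With $z=a^3H$, Eqs. (3) and (6) give

$$
s=\frac{S_0}{z^2},\qquad(z^2)'=2kWa^{2k},\qquad\psi'^2=1-\frac{S_0+Wa^{2k}}{z^2}.
$$

A solution with $S_0>0$ fails to isotropize exactly when $z$ is bounded.

Suppose that $z$ is bounded. Then $|\psi'|\le v$ for some $v<1$, and $W(\psi(\tau))\le Ce^{-2k\tau}$. So $\psi$ tends to one end of the line, passes through every sufficiently distant value, and satisfies $\tau\ge|\psi|/v-C$. It follows that $W\le Ce^{-2k|\psi|/v}$ near that end.

Conversely, suppose that $W\le C_1e^{-2k\lambda\psi}$ for $\psi\ge0$, with $\lambda>1$. Choose $v\in(1/\lambda,1)$ and initial data at $\tau=0$ with $z>1$, $\dot\psi>0$ and $\psi=\psi_1>0$, such that $S_0$ and $C_1e^{-2k\lambda\psi_1}$ are both less than $(1-v^2)/2$. As long as $\psi'\ge v$,

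$$
Wa^{2k}\le C_1e^{-2k\lambda\psi_1}\,e^{-2k(\lambda v-1)\tau}.
$$

This in turn gives $\psi'>v$, so the bound persists and $z$ is bounded. We have proved the following.

**Result 1.** *In any theory, all type I solutions isotropize if and only if*

$$
\limsup\frac{\ln W}{|\psi|}\ge-2k\quad\textit{both as }\psi\to+\infty\textit{ and as }\psi\to-\infty.
$$

*Otherwise an open set of solutions fails to isotropize.*

In a monotone theory let $\mu=\sqrt{12}\,\psi/|\ln G\phi|$, which is asymptotically the mean of $\sqrt{3+2\omega}$ with respect to $\ln\phi$. The condition becomes

$$
\limsup\mu\ge\sqrt{3+2\omega_6}.
$$

The inequality $\omega\ge\omega_6$ of [2] is thus needed only on average, and only along a sequence of values of $\phi$.

## 5. Models with curvature or anisotropic stress

### 5.1 Comparison with Brans-Dicke gravity

Take any theory and any index with $m>0$. Suppose that $W\ge ce^{-2k\beta|\psi|}$ on the range of $\psi$ visited by the solution, with $0\le\beta\le b_n$. Set

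$$
L=\int_0^\tau u^2\,d\tau,\qquad T=\int_0^\tau s\,d\tau .
$$

We bound the field excursion by the expansion, in the spirit of known field range bounds (e.g. [15]). Equation (6) and the Cauchy-Schwarz inequality give $|\psi-\psi(0)|\le\sqrt{L(\tau-T)}$. Since $E=E(0)e^{-2kL}\ge W$,

$$
L\le\beta\sqrt{L(\tau-T)}+C\le\tfrac12L+\tfrac12\beta^2(\tau-T)+C.
$$

Thus $L\le\beta^2(\tau-T)+C$, and Eq. (7) gives

$$
r\le C\exp\left[-(m-2k\beta^2)\tau-2k\beta^2T\right].
$$

For $\beta<b_n$ this tends to zero. For $\beta=b_n$ it does so if $T\to\infty$. If instead $T$ is bounded, then $s$ is integrable and obeys $s'\le Cs$ by Eq. (7), so again $s\to0$.

**Result 2.** *If $m>0$ and $W\ge ce^{-2k\beta|\psi|}$ with $0\le\beta\le b_n$, then every solution of index $n$ isotropizes, and $s\le Ca^{2k\beta^2-m}$.*

The exponent is that of $1/(a^nH^2)$ on the power-law Brans-Dicke solution with $b=\beta$ [16]. No derivative of the coupling is restricted. The case $\beta=0$ covers all solutions with $m>0$ on which $\phi$ approaches a positive constant.

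### 5.2 Decay of shear and curvature

For a necessary condition we must know that $Sa^n$ cannot fall too quickly. Call a solution *regular* if it is either

- of type I, with $\rho_r>0$ and the dominant energy condition; or
- of type II–VIII other than VII$_0$, with $\rho_r=0$.

We will show that on a regular solution with $s\to0$ there is a positive function $Y$ such that, at late times,

$$
Y\asymp Sa^n,\qquad(\ln Y)'\ge-Cs. \tag{10}
$$

Put $y^2=\sigma^2/3S<1$, with $y\ge0$. For regular solutions Eq. (5) reads $(\ln Sa^n)'=-(6-n)y^2$.

#### 5.2.1 Bianchi types I–VII

In a Fermi-propagated frame,

$$
\dot\sigma_{ab}+3H\sigma_{ab}=\Pi_{ab}, \tag{11}
$$

where $\Pi$ is a multiple of the anisotropic stress in type I, and minus the trace-free spatial Ricci tensor otherwise.

We claim that $|\Pi|\le CP$. In type I this follows from the dominant energy condition. In the other types an orthonormal frame can be chosen with structure constants $n_{ab}={\rm diag}(0,n_2,n_3)$ and $a_b=(\alpha,0,0)$ [17]. The Ricci tensor is quadratic in these, and

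$$
-{}^{(3)}R=6\alpha^2+\tfrac12(n_2-n_3)^2.
$$

In types II–VI we have $n_2n_3\le0$, and in type VII$_h$ we have $\alpha^2=hn_2n_3$ with $h>0$. In both cases $P\ge c(\alpha^2+n_2^2+n_3^2)$, which proves the claim.

Since $P=(1-y^2)S$, Eq. (11) now gives

$$
y'\le(1-y^2)\left[-\tfrac12(6-n)y+C\sqrt s\right].
$$

So $({\rm artanh}\,y)'\le-y+C\sqrt s$, and $s\to0$ implies $y\to0$. At late times, therefore, $(y^2)'\le-y^2+Cs$. The function $Y=Sa^ne^{-(6-n)y^2}$ satisfies Eq. (10).

In types II, III and VI, and for a magnetic field in type I, we also have $|\Pi|\ge cP$. Moreover $\Pi/H^2$ has bounded derivative, because the structure constants and the magnetic field obey linear equations with coefficients of order $H$. If $\sigma/H\to0$, integrating Eq. (11) over short intervals then gives $\Pi/H^2\to0$. In these models $s\to0$ is equivalent to $\sigma/H\to0$ alone.

#### 5.2.2 Bianchi type VIII

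We use the Hubble-normalized variables of [18], with $N_1<0<N_2,N_3$ and deceleration parameter $q\in[-1,2]$. Write $\nu=N_2+N_3$ and $\Delta=(N_2-N_3)/2\sqrt3$. Then

$$
N_1'=(q-4\Sigma_+)N_1,\qquad N_{2,3}'=(q+2\Sigma_+\pm2\sqrt3\,\Sigma_-)N_{2,3},\qquad\Sigma_\pm'=(q-2)\Sigma_\pm-\mathcal S_\pm, \tag{12}
$$

$$
\mathcal S_+=2\Delta^2-\tfrac16|N_1|(2|N_1|+\nu),\qquad\mathcal S_-=\Delta(\nu+|N_1|).
$$

Here $s=\Sigma_+^2+\Sigma_-^2+K$, with $K=\Delta^2+\frac1{12}|N_1|(|N_1|+2\nu)$, and $(\ln s)'=2q-4y^2$. Note that $|\mathcal S_+|\le4K$. Define

$$
B=\tfrac1{12}\left(N_1^2+4|N_1|\sqrt{N_2N_3}\right)\le K,\qquad w=\Sigma_+/\sqrt s.
$$

Equation (12) gives

$$
(\ln B)'=2q-\kappa\Sigma_+\quad\text{with }2\le\kappa\le8,\qquad w'=-2(1-y^2)w-\mathcal S_+/\sqrt s. \tag{13}
$$

First we note that $\mathcal S_+<0$ implies $K<12B$. Let $d=|N_2-N_3|$, so that $\nu\le d+2\sqrt{N_2N_3}$. If $\mathcal S_+<0$ then $d^2<2N_1^2+|N_1|\nu$, whence $d^2<5N_1^2+4|N_1|\sqrt{N_2N_3}$. Therefore

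$$
12K\le2d^2+2N_1^2+4|N_1|\sqrt{N_2N_3}<144B.
$$

Now consider $\Phi=\ln(s/B)+8(w)_+$ at times when $s\ge24B$ and $s\le1/400$. We have $(\ln(s/B))'\le8\sqrt s\,(w)_+-4y^2$, and there are two cases.

- If $y^2\le\frac12$, then $K\ge12B$, so $\mathcal S_+\ge0$ and $\Phi'\le8(\sqrt s-1)(w)_+\le0$.
- If $y^2\ge\frac12$, then $\Phi'\le40\sqrt s-2\le0$.

Hence $s/B$ is bounded when $s\to0$, and $1-y^2=K/s\ge c_0>0$.

Equation (13) then gives $(w^2)'\le-2c_0w^2+Cs$ and $(\ln BH^2a^2)'\ge-4w^2-4s$. So $Y=BH^2a^2e^{-2w^2/c_0}$ satisfies Eq. (10).

### 5.3 Comparison with a flat model

Take a monotone theory and $n=2$ or $4$. Choose a flat solution, marked by a subscript $0$, and use $x=\ln a_0$ as the independent variable. Define

$$
f=\frac1{a_0^nH_0^2}=\frac{e^{-mx}}{E_0},\qquad I=1+\int_{x_1}^xf\,dx,\qquad F=\frac fI=\frac{d\ln I}{dx}. \tag{14}
$$

Changing $x_1$ changes $F$ only by a bounded factor. By Eq. (6),

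$$
(\ln f)_x=2ku_0^2-m. \tag{15}
$$

If $\omega$ is bounded above, Eq. (7) gives $\liminf u_0>0$. In that case $F\to0$ requires $m>0$, since otherwise $f$ grows exponentially.

We compare this solution with one of index $n$ on which $\psi\to\infty$, at equal values of $\psi$. Using the field as a clock is familiar from the inflationary attractor argument [19]. Take $x_1$ so late that $u,u_0>0$, and put

$$
\varepsilon=\sqrt{1+r}-1,\qquad\delta=\ln\frac{E_0}E=\ln\frac{1-u^2}{1-u_0^2},\qquad D=\tau-x.
$$

Since $\tau_x=(1+\varepsilon)u_0/u$, Eqs. (6) and (7) yield the exact relations

$$
\delta_x=2ku_0\left[\varepsilon u-(u_0-u)\right],\qquad D_x=\frac{\varepsilon u_0+u_0-u}u,\qquad r=Sa^nf\,e^{\delta-mD}. \tag{16}
$$

The sign of $\delta$ is that of $u_0-u$. Where $\delta\le0$ we have $\delta_x\ge2ku_0(u-u_0)\ge0$. Consequently

$$
\delta\ge\min(\delta(x_1),0),\qquad\int_{x_1}^\infty u_0\,(u-u_0)_+\,dx\le\frac{|\delta(x_1)|}{2k}. \tag{17}
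$$

We will also use $\frac13\min(r,1)\le\varepsilon\le\frac12r$.

#### 5.3.1 Sufficiency

Assume that $m>0$ and $F\to0$. By (9), $\psi\to\infty$ on every solution. Assume also that either $\omega$ is bounded above, or $u=u_0$ at $x_1$. In the first case $u_0\ge c$. In the second, $u\le u_0$ throughout by Eq. (17). In both cases $u_0/u\ge c$, and

$$
U=\int_{x_1}^x\frac{(u-u_0)_+}u\,dx
$$

is bounded. Set $Z=e^{m(D+U)}/(Sa^n)$, so that $r=fe^{\delta+mU}/Z\ge cf/Z$. Because $Sa^n$ does not increase, Eq. (16) gives

$$
Z_x\ge c\,\varepsilon Z\ge c_1\min(f,Z)
$$

for some $c_1>0$.

At late times $F\le c_1$. If also $Z\le c_1I$, then $FZ\le c_1\min(f,Z)$, and so $(Z/I)_x=(Z_x-FZ)/I\ge0$. Thus $Z/I$ is bounded below, and

$$
r\le CFe^\delta. \tag{18}
$$

It remains to bound $\delta$. As $n<6$, we can fix $u_*$ with $b_n<u_*<1$. Where $u_0\le u_*$ we have $e^{-\delta}\ge1-u_*^2$. On an interval $[x_2,x]$ where $u_0\ge u_*$, Eq. (15) gives $(\ln f)_x\ge\lambda$, with $\lambda=2ku_*^2-m>0$. Hence $I(x)-I(x_2)\le f(x)/\lambda$, and for large $x$

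$$
\int_{x_2}^xF\,dx=\ln\frac{I(x)}{I(x_2)}\le-\ln\left(1-\frac{F(x)}\lambda\right)=o(1).
$$

In particular no such interval is infinite, since $I$ would diverge on it.

Where $\delta\ge0$, Eqs. (16) and (18) give $\delta_x\le kr\le CFe^\delta$, that is, $(e^{-\delta})_x\ge-CF$. Integrating from the last time at which $u_0=u_*$ or $\delta=0$, we find $e^{-\delta}\ge1-u_*^2-o(1)$. So $\delta$ is bounded, and

$$
r\le CF\to0. \tag{19}
$$

#### 5.3.2 Necessity

Assume that $\omega$ is bounded above and that one regular solution has $s\to0$. By (9) and Eq. (7), both $u$ and $u_0$ are bounded away from zero, so $\tau_x\asymp1$. With $Y$ from Eq. (10), let $\tilde r=Ye^{-m\tau}/E$. Then $\tilde r\asymp r$ and

$$
(\ln\tilde r)'\ge2ku^2-m-Cs. \tag{20}
$$

This is incompatible with $r\to0$ unless $m>0$.

Again we bound $\delta$. Fix $b_n<u_1<u_*<1$ and a large constant $A$, and consider late times at which $u_0>u_*$ and $\delta>0$.

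- If $u\ge u_1$, then $\delta_x\le kr$, while $\tilde r_x\ge cr$ by Eq. (20).
- If $u\le u_1$, then $\delta_x\le kr-2ku_*(u_*-u_1)$, while $\tilde r_x\ge-Cr$.

In both cases $(\delta-A\tilde r)_x\le0$. At all other times $\delta\le-\ln(1-u_*^2)$. Together with Eq. (17), this shows that $\delta$ is bounded.

Integrating the first of Eqs. (16), and using Eq. (17), we now obtain

$$
\int_t^x(u_0-u)_+\le C+C\int_t^xr,
$$

uniformly for $x_1\le t\le x$. By Eqs. (10) and (16), the function $J=mD-\ln Y$ therefore obeys

$$
J(x)-J(t)\le C+C\int_t^xr,\qquad f\asymp re^J.
$$

It follows that

$$
I(x)\ge c\,e^{J(x)}\int_{x_1}^xr(t)\exp\left(-C\int_t^xr\right)dt=\frac cC\,e^{J(x)}\left[1-\exp\left(-C\int_{x_1}^xr\right)\right].
$$

For $x\ge x_1+1$ the bracket is bounded below. Hence

$$
F\le Cr\to0. \tag{21}
$$

The flat solution was arbitrary here. Combining Eqs. (19) and (21) gives our main result.

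**Result 3.** *Let $n=2$ or $4$. In a monotone theory with $\omega$ bounded above, the following are equivalent:*

1. *$F\to0$ on one flat solution;*
2. *one regular solution of index $n$ isotropizes;*
3. *every solution of index $n$ isotropizes.*

*When they hold, every regular solution of index $n$ satisfies $s\asymp F$ at equal values of $\phi$. Without the bound on $\omega$, statement 3 still holds if $m>0$ and $F\to0$ on every flat solution.*

The last sentence follows from Sect. 5.3.1 by choosing the flat solution with $u_0=u$ at $x_1$.

The generating function of [2] supplies $a$ and $z=a^3H$ along a solution of the theory it generates. For a shear-free solution $f=a^{6-n}/z^2$. When $\omega$ is bounded above, one further quadrature thus decides the fate of all regular solutions of that theory.

### 5.4 Bianchi type VII$_0$

This type admits flat metrics, and its curvature can behave like radiation. We therefore take $\rho_r=0$ and put $m=4-3\gamma$ in this subsection.

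Equation (12) holds with $N_1=0$. Let $Q=\Sigma_-^2+\Delta^2$, so that $s=\Sigma_+^2+Q$. Solutions with $Q=0$ are of type I and are excluded. We have $|\nu'|\le C\nu$ and

$$
\left(\ln\frac Q{N_2N_3}\right)'=-\frac{4(1+\Sigma_+)\Sigma_-^2}Q,\qquad(\Sigma_-\Delta)'=2(q-1+\Sigma_+)\Sigma_-\Delta+\nu(\Sigma_-^2-\Delta^2). \tag{22}
$$

The monotone function here is from [18], and the removal of fast oscillations below is in the spirit of [20].

We first show that $Q/(1+\nu^2)\to0$. This is clear if $Q/N_2N_3\to0$. Otherwise $\nu$ is bounded, and $\int\Sigma_-^2\,d\tau<\infty$ by Eq. (22), because $Q\le2(1+\Sigma_+)$. Both $\Sigma_-$ and $\nu\Delta$ then have bounded derivatives. Hence $\Sigma_-\to0$, and Eq. (12) gives $\nu\Delta\to0$. Since $\nu\ge2\sqrt3|\Delta|$, we get $Q\to0$.

For $\ell\ge1$ set

$$
\zeta=\frac{2\Sigma_-\Delta}s\,\frac\nu{\nu^2+\ell^2},\qquad|\zeta|\le\frac1{2\ell}.
$$

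Equations (5)–(7) give $(\ln r)'=2ku^2-m+2(\Delta^2-\Sigma_-^2-\Sigma_+^2)/s$. With Eq. (22), it follows that

$$
(\ln r+\zeta)'\le2ku^2-m+\frac{2\Delta^2}s\,\frac{\ell^2}{\nu^2+\ell^2}+\frac C\ell, \tag{23}
$$

with $C$ independent of $\ell$. For fixed $\ell$ and $\eta>0$, the third term tends to zero on the set where $s\ge\eta$.

Suppose that $m>0$ and $\limsup|b|\le b_4$ along the solution. Equation (7) gives

$$
({\rm artanh}|u|)'\le k\left(|b|\sqrt{1-s}-|u|\right).
$$

So $\limsup|u|\le b_4<1$, and $2ku^2-m\le2kb_4(|u|-b_4)+o(1)$. Define $\Psi=\ln r+\zeta+2b_4\,{\rm artanh}|u|$. Wherever $s\ge\eta$,

$$
\Psi'\le m\left(\sqrt{1-s}-1\right)+C/\ell+o(1)\le-m\eta/4,
$$

provided $\ell$ and then $\tau$ are large. At late times $\Psi-\ln r$ is bounded independently of $\eta$ and $\ell$. Hence $\limsup r\le C\eta/(1-\eta)$ for every $\eta$, and $s\to0$.

If instead $m>0$ and $\psi$ is bounded, then $E\ge c$, so $\int u^2\,d\tau<\infty$ and $u\to0$. The same conclusion then follows directly from Eq. (23).

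Conversely, suppose that $s\to0$ and $\liminf(2ku^2-m)>0$. Equation (4) gives $2(q-1)=2ku^2-m+o(1)$. So $\liminf q>1$, and $\nu\to\infty$ by Eq. (12). Equation (22) then gives

$$
\left(\ln Q+\frac{2\Sigma_-\Delta}{\nu Q}\right)'=2(q-1)+o(1).
$$

This makes $Q$ grow exponentially, which is a contradiction.

**Result 4.** *For $\gamma<4/3$, a type VII$_0$ solution isotropizes if $\psi$ is bounded or if $\liminf\omega\ge\omega_4$ along it. For any $\gamma$, no isotropizing solution with $Q>0$ has $\liminf 2ku^2>4-3\gamma$.*

## 6. Particular scalar-tensor theories

### 6.1 Convergent couplings

Take a monotone theory with $\omega\to\omega_\infty\in[-3/2,\infty]$, and so $b\to b_\infty$. On any solution with $s\to0$, (9) and Eq. (7) give $u\to\min(b_\infty,1)$.

In type I, Result 1 gives isotropization for $b_\infty\le1$. If $b_\infty>1$ and $s\to0$, then $1-u^2$ decays exponentially. Since $(\ln r)'=-2k(1-u^2)$, the limit of $r$ would be positive, so no anisotropic solution isotropizes.

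For regular solutions with $\omega_\infty<\infty$, Eq. (15) shows that $(\ln f)_x$ converges. Then $F\to0$ exactly when the limit is non-positive, that is, when $m>0$ and $b_\infty\le b_n$. For $\omega_\infty=\infty$, Result 2 gives isotropization if $m>0$, and Eq. (20) rules it out if $m<0$. Result 4 covers type VII$_0$.

Leaving aside $\gamma=2/3$ with $\omega_\infty=\infty$ in the last row, we obtain the following table. In each row all non-flat solutions isotropize if the condition holds, and none does otherwise.

| Model | Condition |
|---|---|
| I | $\omega_\infty\ge\omega_6$ |
| VII$_0$ with $Q>0$; I with trace-free matter | $\gamma<4/3$ and $\omega_\infty\ge\omega_4$ |
| II, III, IV, V, VI$_0$, VI$_h$, VII$_h$, VIII | $\gamma<2/3$ and $\omega_\infty\ge\omega_2$ |

Equality suffices however slowly $\omega$ converges, and from either side. In Brans-Dicke gravity with $\omega=\omega_n$, $f$ tends to a positive constant, and regular solutions have $s\asymp1/\ln\phi$.

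### 6.2 Oscillating couplings

Choose a smooth periodic function $u_0(\psi)$ with values in $(0,1)$, and set

$$
W=(1-u_0^2)\exp\left(-2k\int u_0\,d\psi\right).
$$

By Eq. (6), $u_0$ describes a flat solution of this theory, and

$$
b=u_0+\frac{u_0}{k(1-u_0^2)}\frac{du_0}{d\psi}.
$$

If we stretch the period enough, $b$ is positive and Result 3 applies. We have $\ln f=\int(2ku_0-m/u_0)\,d\psi$. For $m>0$, the regular solutions therefore isotropize if and only if

$$
\langle u_0\rangle\le b_n^2\,\langle1/u_0\rangle,
$$

where brackets denote averages over a period.

Let $u_0$ be close to $1$ over most of the period and very small on part of the rest. The inequality then holds while $\langle b\rangle=\langle u_0\rangle>b_n$. This theory has the same limit of $\mu$ as a Brans-Dicke theory in which no regular solution isotropizes. So, in contrast with Result 1, the mean coupling cannot decide the question for $n<6$.

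### 6.3 Scalar field potentials

For $\gamma=0$ our equations describe a minimally coupled field $\varphi=\sqrt{3/4\pi G}\,\psi$ with any positive $C^2$ potential $V=3W/8\pi G$. Other uncoupled matter obeying the weak and strong energy conditions may be included in $S$. Then $Sa^2$ is still non-increasing, and Sects. 5.1 and 5.3.1 use nothing else about $S$.

Result 2 thus shows that every initially expanding, future global solution of types I–VIII isotropizes whenever

$$
V(\varphi)\ge c\,e^{-\sqrt{16\pi G}\,|\varphi|}.
$$

The exponent is optimal [9]. This covers the asymptotically exponential inflationary potentials left open in [12], with no assumption on $V'$. For decreasing potentials with $\liminf|V'/V|>0$ as $\varphi\to\infty$, Result 3 gives the exact criterion.

## 7. Conclusions

We have turned the isotropization results of [2] into necessary and sufficient conditions, and extended them to curved models and anisotropic matter. In type I the mean of $\sqrt{3+2\omega}$ decides the outcome. For regular curved models with $\omega$ bounded above, a single flat solution fixes both the outcome and the rate, independently of the Bianchi type and the initial data.

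Our measure $s$ is defined in the Einstein frame. In the Jordan frame the ratio of shear to expansion is divided by $1-2kb\psi'/(4-3\gamma)$. For $\gamma<4/3$ and $\liminf\omega>\omega_4$ along the solution, this factor is bounded above and away from zero. The dimensionless shear and curvature then decay at the same rates in both frames.

Some cases remain open. We have not treated type IX, Kantowski-Sachs models or a tilted barotropic fluid. In type VII$_0$ our criterion is complete only when $\omega$ has a limit. For $n<6$ and couplings that are unbounded without tending to infinity, we have proved only sufficiency.
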